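# The Cauchy problem for the logarithmic Schrödinger equation: a short proof with an adapted weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Hayashi and Ozawa on the logarithmic Schrödinger equation in $H^1$, in the energy space $W_1$, and in the $H^2$-energy space $W_2$. For each datum, the logarithmic condition defining $W_m$ is equivalent to a weighted $L^2$ condition with a Lipschitz weight. Such a condition is propagated by the local conservation of mass, in which the nonlinearity does not appear. The proof therefore ignores the sign of the coupling constant. It also gives conservation of energy in $W_1$ and persistence of $W_2$ for the sign that was left open.

## 1. Introduction

Let $d\ge1$ and $\lambda\in\mathbb R\setminus\{0\}$. We consider
$$
i\partial_tu+\Delta u+\lambda g(u)=0\quad\text{on }\mathbb R\times\mathbb R^d,\qquad g(z)=z\log|z|^2,\quad g(0)=0. \tag{1}
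$$
The energy and the energy spaces are
$$
E(f)=\frac12\int|\nabla f|^2-\frac\lambda2\int|f|^2\log|f|^2,\qquad
W_m=\Big\{f\in H^m:\int|f|^2\,\big|\log|f|\big|^m<\infty\Big\},\quad m=1,2.
$$
The usual norm of $W_m$ is recalled in Section 2.

**Theorem.** *Let $\varphi\in H^1(\mathbb R^d)$.*

**(i)** *There is a unique distributional solution $u\in C(\mathbb R,H^1)$ of (1) with $u(0)=\varphi$. For every bounded open set $\omega$, we have $u\in C^1(\mathbb R,H^{-1}(\omega))$, and (1) holds in $H^{-1}(\omega)$ for all $t$.*

**(ii)** *If $\varphi\in W_1$, then $u\in C(\mathbb R,W_1)\cap C^1(\mathbb R,W_1^*)$. For all $t$, (1) holds in $W_1^*$ and $E(u(t))=E(\varphi)$. If $\lambda>0$, then also $u\in L^\infty(\mathbb R,W_1)$.*

**(iii)** *If $\varphi\in W_2$, then $u\in C(\mathbb R,W_2)\cap C^1(\mathbb R,L^2)$, and (1) holds in $L^2$ for all $t$. Moreover, $u$ is the only solution $v$ with $v(0)=\varphi$, $v\in W^{1,\infty}_{\rm loc}(\mathbb R,L^2)$ and $\Delta v\in L^\infty_{\rm loc}(\mathbb R,L^2_{\rm loc})$.*

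### Previous results

Cazenave and Haraux [CH] solved (1) in $W_1$ for $\lambda>0$; see also [C, H1]. Guerrero, López and Nieto [GLN] and Carles and Gallagher [CG] treated both signs when $|x|^\alpha\varphi\in L^2$ for a suitable $\alpha>0$. This is a strictly stronger assumption.

The best known results are Theorems 1.1 and 1.2 of Hayashi and Ozawa [HO]. They are the theorem above with two exceptions, both for $\lambda<0$.

* Conservation of energy in $W_1$ is left open in [HO, Remark 2.17]. It is still listed as unproved in [B].
* For $\varphi\in W_2$, the solution is obtained only in the local class of the last sentence of (iii), with $\partial_tu$ and $\Delta u$ weakly continuous in $L^2_{\rm loc}$. It is not shown to remain in $W_2$ or in $H^2$.

Later work concerns lower regularity [CHO, H2] or perturbations of (1) [B]. The paper [CHO] starts from the construction of [HO], while [B] uses regularized energies and compactness.

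### What is new

The new ingredient is Lemma 1(b): every $\varphi\in W_m$ lies in a space $L^2(V^m dx)$, with $V$ Lipschitz, whose norm controls the logarithmic integral at small amplitudes. This replaces most of the proof in [HO].

| Step | In [HO] | Here |
|---|---|---|
| Approximate solutions | $H^1$ and $H^2$ theory of a regularized equation, with its conserved energy | Picard iteration in $L^2$, used only for (i) |
| $W_1$ | Limits of regularized energies, with one argument for each sign of $\lambda$ | One weighted mass estimate (§4.1) |
| $W_2$ | A four-term $H^2$ identity, an a priori bound requiring $\lambda>0$, and two term-by-term limits | The same estimate, and a time translation (§4.2) |
| Continuity in the Orlicz norm | Convergence criteria in Orlicz spaces | A bounded linear embedding |

The proof removes both exceptions above. It also works on every open set (Section 5), whereas persistence of $W_2$ in [HO, Theorem 4.2] requires $\lambda>0$ and a bounded $C^2$ boundary.

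Several ideas are borrowed. Inequality (8) and its use with cutoffs are from [CH]. The local Cauchy estimate in §3.2 follows [H1, HO]. Spatial differences are used in [CHO]. Trading $\Delta$ for $\partial_t$ is Kato's device [K], used for (1) in [CG]. Deriving strong continuity from a norm inequality follows [KL], as in [HO]. Lemma 1(a) is a form of the classical bound of entropy by a moment. The construction in Lemma 1(b) is a physical-space analogue of Tao's frequency envelopes [T].

## 2. Two lemmas

### Notation and standard facts

We write $\|\cdot\|$ for the $L^2$ norm and $(f,h)=\int f\bar h$. Put
$$
p=2+\tfrac2d,\qquad c=2|\lambda|,\qquad \zeta_R(x)=\min\{1,(2-|x|/R)_+\},\qquad \log^\pm\sigma=(\pm\log\sigma)_+,
$$
$$
a(\sigma)=1+\log^-\sigma,\qquad N_m(f)=\int|f|^2a(|f|)^m .
$$
Expressions such as $\sigma\log\sigma$ vanish at $\sigma=0$.

As in [C, HO], fix a convex function $A_m$ comparable to $\sigma^2a(\sigma)^m$. The space $X_m=\{f:N_m(f)<\infty\}$ carries the norm $\|f\|_{X_m}=\inf\{k>0:\int A_m(|f|/k)\le1\}$. Directly from this definition and convexity,
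$$
\|f\|_{X_m}\le 1+CN_m(f),\qquad\quad \|f\|_{X_m}\le1\ \Rightarrow\ N_m(f)\le C. \tag{2}
$$
We use the Gagliardo–Nirenberg inequality
$$
\|f\|_{L^p}^p\le C\|f\|^{p-1}\|\nabla f\|. \tag{3}
$$
Since $\sigma^2(\log^+\sigma)^m\le C\sigma^p$, it gives $W_m=H^m\cap X_m$. The norm of $W_m$ is the sum of the two norms.

We also use two elementary facts.

**(F1)** If $t\mapsto f(t)\in L^2$ is continuous in the sense of distributions and $t\mapsto\|f(t)\|$ is continuous, then $f$ is continuous in $L^2$. Indeed, it is weakly continuous with continuous norm.

**(F2)** Let $F:\mathbb C\to\mathbb C$ be continuous and $q\in\{1,2\}$. Suppose $|F(z)|^q\le C(h(x)+b(x)|z|^2+|z|^p)$ for all $z$ and all $x$ in an open set $\omega$, with $h\in L^1(\omega)$ and $b\ge0$. Then $f\mapsto F(f)$ is continuous from $L^2(\omega,b\,dx)\cap L^p(\omega)$ to $L^q(\omega)$. This is dominated convergence along subsequences.

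In particular, $g:L^p_{\rm loc}\to L^2_{\rm loc}$ is continuous, because $|g(z)|^2\le C(1+|z|^p)$.

### The adapted weight

Call $V:\mathbb R^d\to[1,\infty)$ *admissible* if it is $1$-Lipschitz and $e^{-V}\in L^2$. An example is $1+|x|$.

**Lemma 1.** *Let $m\in\{1,2\}$.*

*(a) If $V$ is admissible, then $L^2(V^mdx)$ embeds continuously in $X_m$, and*
$$
\sigma^2|\log\sigma|^m\le C\big(e^{-2V(x)}+V(x)^m\sigma^2+\sigma^p\big)\qquad(\sigma\ge0,\ x\in\mathbb R^d). \tag{4}
$$

*(b) Every $\varphi\in H^1\cap X_m$ belongs to $L^2(V^mdx)$ for some admissible $V$.*

*Proof.* (a) We have $a(\sigma)\le2V+\log^-(\sigma e^V)$, and the function $\tau^2(\log^-\tau)^m$ is bounded. Hence
$$
\sigma^2a(\sigma)^m\le C(V^m\sigma^2+e^{-2V}).
$$
This gives (4). It also shows that $N_m$, and so by (2) the $X_m$ norm, is bounded on the unit ball of $L^2(V^mdx)$.

(b) We may assume $\varphi\neq0$. Let $Q$ run over the unit lattice cubes for which $\alpha_Q:=\|\varphi\|_{L^p(Q)}>0$. The Sobolev inequality on each cube gives $\sum\alpha_Q^2\le C\|\varphi\|_{H^1}^2$. Set
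$$
\rho(x)=\sup_Q\alpha_Q\,e^{-\operatorname{dist}(x,Q)},\qquad V=1+|\log\rho| .
$$
The function $\log\rho$ is finite and is a supremum of $1$-Lipschitz functions, so it is $1$-Lipschitz. Bounding the supremum in $\rho^2$ by a sum gives $\int\rho^2\le C\sum\alpha_Q^2$. Since $e^{-V}\le\rho$, the weight $V$ is admissible.

Apply $\sigma^2|\log\sigma|^m\le C(1+\sigma^p)$ to $\sigma=|\varphi|/\rho$. Since $\rho\ge\alpha_Q$ on $Q$,
$$
\int|\varphi|^2\Big|\log\frac{|\varphi|}{\rho}\Big|^m
\le C\int\rho^2+C\sum_Q\alpha_Q^{2-p}\int_Q|\varphi|^p
\le C\sum_Q\alpha_Q^2<\infty .
$$
Also $\int|\varphi|^2\big|\log|\varphi|\big|^m<\infty$, because $\varphi\in X_m\cap L^p$. The triangle inequality now gives $\int|\varphi|^2|\log\rho|^m<\infty$. ∎

### The weighted mass estimate

**Lemma 2.** *Let $I$ be the closed interval with endpoints $s$ and $t$, in either order. Let $w\in C(I,L^2_{\rm loc})\cap L^\infty(I,H^1_{\rm loc})$, let $f,r\in L^\infty(I,L^2_{\rm loc})$, and let $\kappa\ge0$. Suppose that*
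$$
i\partial_tw+\Delta w=f,\qquad|\operatorname{Im}(f\bar w)|\le\kappa|w|^2+|r||w| .
$$
*If $\chi\ge0$ is $L$-Lipschitz on $\mathbb R^d$, with $L>0$, then, with values in $[0,\infty]$,*
$$
\|\chi w(t)\|\le e^{\kappa|t-s|}\Big(\|\chi w(s)\|+\int_Ib\Big),\qquad b=2L\|\nabla w\|_{L^2(\{\chi>0\})}+\|\chi r\|. \tag{5}
$$

*Proof.* The $L$-Lipschitz functions $\min\{\chi,L(k-|x|)_+\}$ increase to $\chi$ as $k\to\infty$. So we may assume that $\chi$ has compact support.

Then $\chi w\in L^\infty(I,H^1)$ and $\partial_t(\chi w)\in L^\infty(I,H^{-1})$. By the standard lemma [E, §5.9.2, Theorem 3], $y=\|\chi w\|^2$ is absolutely continuous and $y'=2\operatorname{Re}\langle\partial_t(\chi w),\chi w\rangle$. The equation gives
$$
y'=4\operatorname{Im}\int\chi\bar w\,\nabla\chi\cdot\nabla w+2\int\chi^2\operatorname{Im}(f\bar w).
$$
Thus $|y'|\le2\kappa y+2b\sqrt y$. Apply Gronwall's lemma to $\sqrt{y+\varepsilon}$ and let $\varepsilon\to0$. ∎

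## 3. Proof of (i)

For $1\le n\le\infty$ let
$$
\ell_n(\sigma)=\max\{-n,\min\{\log\sigma,n\}\},\qquad g_n(z)=2z\,\ell_n(|z|).
$$
Then $g_\infty=g$ and $|g_n|\le|g|$. Moreover
$$
|g(z)-g_n(z)|\le\tfrac2n|z|\log^2|z|\le\tfrac Cn(1+|z|^{p/2}). \tag{6}
$$
If $|z'|\le|z|$ and $z\ne0$, then
$$
\big|g_n(z)-g_n(z')-2(z-z')\ell_n(|z|)\big|\le2|z'|\log\frac{|z|}{|z'|}\le2|z-z'|. \tag{7}
$$
So $g_n$ is globally Lipschitz for $n<\infty$. Since $\ell_n$ is real, (7) also gives the Cazenave–Haraux inequality for all $n\le\infty$:
$$
\big|\operatorname{Im}\big[(g_n(z)-g_n(z'))\,\overline{(z-z')}\,\big]\big|\le2|z-z'|^2 . \tag{8}
$$

An *$n$-solution* is a function $u\in C(\mathbb R,L^2_{\rm loc})$, bounded in $H^1$ on bounded time intervals, that satisfies $i\partial_tu+\Delta u+\lambda g_n(u)=0$ in distributions. Space and time translates of $n$-solutions are $n$-solutions.

### 3.1 Properties of all solutions

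**Proposition 3.** *Let $u,v$ be $n$-solutions, where $n\le\infty$. For all $s,t\in\mathbb R$,*
$$
\|u(t)-v(t)\|\le e^{c|t-s|}\|u(s)-v(s)\|, \tag{9}
$$
$$
\|u(t)\|=\|u(s)\|,\qquad\|\nabla u(t)\|\le e^{c|t-s|}\|\nabla u(s)\|. \tag{10}
$$
*Moreover $u\in C(\mathbb R,H^1)$. If $\chi\ge0$ is Lipschitz and $\chi u(0)\in L^2$, then $\chi u\in C(\mathbb R,L^2)$.*

*Proof.* By (8), Lemma 2 applies to $w=u-v$ with $\kappa=c$ and $r=0$. Taking $\chi=1$ and $L\to0$ gives (9).

In (9) take $v(t,x)=u(t,x+he_j)$, divide by $|h|$, and let $h\to0$. Squaring and summing over $j$ gives the gradient bound in (10).

Since $\operatorname{Im}(g_n(u)\bar u)=0$, Lemma 2 also applies to $w=u$ with $\kappa=0$ and $r=0$. For all $s,t$ it gives
$$
\|\chi u(t)\|\le\|\chi u(s)\|+2L\Big|\int_s^t\|\nabla u\|\Big|.
$$
Taking $\chi=1$ and $L\to0$ gives conservation of mass. In general, if $\|\chi u(0)\|$ is finite, then $\|\chi u(t)\|$ is finite and continuous in $t$. By (10), $\|\nabla u(t)\|$ is continuous too. Both continuity statements follow from (F1). ∎

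### 3.2 Existence

Let $n<\infty$. Since $g_n$ is globally Lipschitz on $L^2$, Picard iteration gives a unique $u_n\in C(\mathbb R,L^2)$ with
$$
u_n(t)=e^{it\Delta}\varphi+i\lambda\int_0^te^{i(t-t')\Delta}g_n(u_n(t'))\,dt' .
$$
By Gronwall's lemma, any two such solutions satisfy (9) with some constant $C_n$ in place of $c$. Comparing $u_n$ with its translates gives
$$
\|u_n(t,\cdot+h)-u_n(t)\|\le e^{C_n|t|}\,|h|\,\|\nabla\varphi\|.
$$
So $u_n$ is an $n$-solution. By (10), $\|u_n(t)\|_{H^1}\le e^{c|t|}\|\varphi\|_{H^1}$ for every $n$.

Apply Lemma 2 with $w=u_n-u_k$, $\kappa=c$, $r=\lambda(g_n-g_k)(u_k)$, $\chi=\zeta_R$ and $L=1/R$. Using (6), we get
$$
\sup_{|t|\le T}\|u_n(t)-u_k(t)\|_{L^2(|x|<R)}\le\frac{C_T}R+C_{T,R}\Big(\frac1n+\frac1k\Big).
$$
Let $n,k\to\infty$ and then $R\to\infty$. This shows that $(u_n)$ is Cauchy in $C([-T,T],L^2(B))$ for every $T$ and every ball $B$. Its limit $u$ has the same $H^1$ bound, and $u(0)=\varphi$.

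By (3), applied to $\zeta_R(u_n-u)$, we have $u_n(t)\to u(t)$ in $L^p_{\rm loc}$. By (6) and (F2), $g_n(u_n(t))\to g(u(t))$ in $L^2_{\rm loc}$, boundedly for $|t|\le T$. Hence $u$ is an $\infty$-solution.

Proposition 3 gives uniqueness and $u\in C(\mathbb R,H^1)$. Therefore $\partial_tu=i\Delta u+i\lambda g(u)$ belongs to $C(\mathbb R,H^{-1}(\omega))$ for bounded $\omega$. This proves (i).

## 4. Proof of (ii) and (iii)

### 4.1 Propagation of the logarithmic condition

Let $\varphi\in W_m$ with $m\in\{1,2\}$, and take $V$ from Lemma 1(b). Since $V\ge1$, the function $\chi=V^{m/2}$ is Lipschitz. Proposition 3 and Lemma 1(a) give
$$
u\in C\big(\mathbb R,L^2(V^mdx)\big)\subset C(\mathbb R,X_m). \tag{11}
$$
For $m=1$, this proves $u\in C(\mathbb R,W_1)$.

### 4.2 Regularity in $H^2$

Let $\varphi\in W_2$. By (11), (4) and (F2), we have $g(u)\in C(\mathbb R,L^2)$. Hence $u\in C^1(\mathbb R,H^{-1})$, and Duhamel's formula holds:
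$$
u(s+h)=e^{ih\Delta}u(s)+i\lambda\int_0^he^{i(h-t')\Delta}g(u(s+t'))\,dt' .
$$
It shows that $u$ is differentiable in $L^2$ at every time $s$ for which $u(s)\in H^2$.

Fix such an $s$. Apply (9) to $u$ and its time translate $u(\cdot+h)$, divide by $|h|$, and let $h\to0$. The difference quotients at time $t$ are bounded in $L^2$ and converge in $H^{-1}$ to $\partial_tu(t)$. So
$$
\|\partial_tu(t)\|\le e^{c|t-s|}\|\partial_tu(s)\|\qquad\text{for all }t. \tag{12}
$$
Taking $s=0$, we find that $\Delta u(t)=-i\partial_tu(t)-\lambda g(u(t))\in L^2$ for every $t$. Thus $u(t)\in H^2$ for every $t$, and (12) holds for all $s$ and $t$.

It follows that $\|\partial_tu(t)\|$ is continuous, and (F1) gives $\partial_tu\in C(\mathbb R,L^2)$. By the equation, $\Delta u\in C(\mathbb R,L^2)$. Together with (11), this proves the first sentence of (iii).

### 4.3 Conservation of energy and the global bound

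First let $\varphi\in W_2$. The function $|z|^2(\log|z|^2-1)$ is $C^1$ on $\mathbb C$, with real gradient $2g(z)$. We know that $u\in C(\mathbb R,H^2)\cap C^1(\mathbb R,L^2)$ and $g(u)\in C(\mathbb R,L^2)$. The chain rule in $t$ for almost every $x$, Fubini's theorem and conservation of mass give
$$
\frac d{dt}E(u)=-\operatorname{Re}(\Delta u+\lambda g(u),\partial_tu)=\operatorname{Re}(i\partial_tu,\partial_tu)=0 .
$$

Now let $\varphi\in W_1$, with its weight $V$. By cutting off and mollifying, choose $\varphi_j\in C_c^\infty\subset W_2$ with $\varphi_j\to\varphi$ in $H^1\cap L^2(V dx)$. Let $v_j$ be the corresponding solutions of (1). By (10), they are bounded in $H^1$ on bounded time intervals, uniformly in $j$.

Apply Lemma 2 to $v_j-u$ with $\chi=(V+K^2)^{1/2}$ and $L=1/(2K)$. For every $K>0$ we obtain
$$
\limsup_{j\to\infty}\|V^{1/2}(v_j(t)-u(t))\|\le C_t/K .
$$
So $v_j(t)\to u(t)$ in $L^2(V dx)$, hence also in $L^p$ by (3), and weakly in $H^1$. By (4) and (F2), the functional $f\mapsto\int|f|^2\log|f|^2$ is continuous on $L^2(V dx)\cap L^p$. Therefore
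$$
E(u(t))\le\liminf_jE(v_j(t))=\lim_jE(\varphi_j)=E(\varphi).
$$
The same inequality, applied to the solution $u(t+\cdot)$ at time $-t$, gives $E(\varphi)\le E(u(t))$. So the energy is conserved.

If $\lambda>0$, conservation of mass and energy and (3) yield
$$
\|\nabla u(t)\|^2+2\lambda\int|u(t)|^2\log^-|u(t)|\le2E(\varphi)+C\|\varphi\|^{p-1}\|\nabla u(t)\| .
$$
Thus $\|\nabla u(t)\|$ and $N_1(u(t))$ are bounded on $\mathbb R$. By (2), $u\in L^\infty(\mathbb R,W_1)$.

### 4.4 The equation in $W_1^*$

It is known that $g:W_1\to W_1^*$ is continuous [C]. We include a proof.

The function $\beta(\sigma)=\sigma a(\sigma)$ is increasing and submultiplicative, and $\beta(0+)=0$. Monotonicity gives $\beta(\sigma)\tau\le\beta(\sigma)\sigma+\beta(\tau)\tau$. In (7) we have $|z|\ge|z-z'|/2$, so
$$
|g(z)-g(z')|\le C\beta(|z-z'|)+C|z-z'|\,(|z|+|z'|)^{p-2}.
$$
Let $f,h,\psi\in W_1$, with $\varepsilon=\|f-h\|_{W_1}>0$ and $\|\psi\|_{W_1}\le1$. These inequalities and Hölder's inequality give
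$$
\int|g(f)-g(h)|\,|\psi|\le C\beta(\varepsilon)\Big[N_1\Big(\frac{f-h}\varepsilon\Big)+N_1(\psi)\Big]+C\varepsilon\,(\|f\|_{L^p}+\|h\|_{L^p})^{p-2}.
$$
The bracket is bounded by (2). Since $g(0)=0$, this shows that $g$ maps $W_1$ continuously into $W_1^*$.

Hence $\Delta u+\lambda g(u)\in C(\mathbb R,W_1^*)$ when $\varphi\in W_1$. By (i), the identity
$$
(u(t)-\varphi,\psi)=i\int_0^t\big[\lambda(g(u),\psi)-(\nabla u,\nabla\psi)\big]\,dt'
$$
holds for $\psi\in H^1$ with bounded support. For $\psi\in W_1$, apply it to $\zeta_R\psi$ and let $R\to\infty$, using dominated convergence. So $u\in C^1(\mathbb R,W_1^*)$ and (1) holds in $W_1^*$. This completes (ii).

### 4.5 Uniqueness in the larger class of (iii)

Let $v$ be as in (iii). It is not assumed to take values in $H^1$, but interior elliptic regularity gives $v\in L^\infty_{\rm loc}(\mathbb R,H^2_{\rm loc})$.

Let $R\ge1$ and $f=\zeta_Rv(t)$. Testing the equation with $\zeta_R^2v$ gives, for almost every $|t|\le T$,
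$$
\begin{aligned}
\|\nabla f\|^2&=\|v\nabla\zeta_R\|^2+\operatorname{Re}(i\partial_tv+\lambda g(v),\zeta_R^2v)\\
&\le C_T+C\int|f|^2\big|\log|f|\big|\ \le\ C_T(R+\|\nabla f\|).
\end{aligned}
$$
The first inequality uses $\zeta_R^2|\log\zeta_R|\le1$. The second uses (4) with $V=1+|x|$, and (3). Hence $\|\nabla v(t)\|_{L^2(|x|<R)}\le C_T\sqrt R$.

Lemma 2 with $w=u-v$ and $\chi=\zeta_R$ now gives $\|\zeta_R(u-v)(t)\|\le C_TR^{-1/2}$ for $|t|\le T$. Letting $R\to\infty$ shows $v=u$. The theorem is proved. ∎

## 5. Arbitrary domains

Let $\Omega\subset\mathbb R^d$ be any open set, and let $\Delta$ be the Dirichlet Laplacian. Replace $H^1$ by $H^1_0(\Omega)$, and $H^2$ by $D(\Delta)=\{f\in H^1_0(\Omega):\Delta f\in L^2\}$ with the graph norm. Read "loc" in space as "after multiplication by each $\zeta_R$". In the uniqueness statement of (iii), the boundary condition means that $\zeta_Rv\in L^\infty_{\rm loc}(\mathbb R,H^1_0(\Omega))$ for all $R$.

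**Corollary.** *With these conventions, the theorem holds on $\Omega$.*

*Proof.* Lemma 1 and (3) apply to extensions by zero. The only other property of $\mathbb R^d$ that we used is invariance under space translations. It served only to obtain the $H^1$ bound for $u_n$ and the gradient bound in (10). We derive these differently.

Let $n<\infty$ and $\varphi\in D(\Delta)$. The argument of §4.2 applies to the Picard solution $u_n$, with $D(\Delta)^*$ in place of $H^{-1}$ and $C_n$ in place of $c$. It gives $u_n\in C(\mathbb R,D(\Delta))\cap C^1(\mathbb R,L^2)$. Since $g_n$ is Lipschitz and $g_n(0)=0$, we have $g_n(u_n(t))\in H^1_0(\Omega)$. Therefore
$$
\Big|\frac d{dt}\|\nabla u_n\|^2\Big|=2|\lambda|\,\big|\operatorname{Im}(\nabla[g_n(u_n)],\nabla u_n)\big|\le2c\|\nabla u_n\|^2 .
$$
The last inequality follows by applying (8) to difference quotients of the zero extension of $u_n(t)$.

Thus $\|\nabla u_n(t)\|\le e^{c|t|}\|\nabla\varphi\|$. By density and $L^2$ continuity of the Picard flow, this bound extends to $\varphi\in H^1_0(\Omega)$. Then §3.2 applies, and the bound passes to the limit $u$. By the uniqueness given by (9), we may restart $u$ at any time $s$, which gives (10). The rest of the proof is unchanged. ∎

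## References

[B] M. Bensaid, *The Cauchy problem for logarithmic Schrödinger equation with a perturbation of power law nonlinearity*, arXiv:2609.19217.

[C] T. Cazenave, *Stable solutions of the logarithmic Schrödinger equation*, Nonlinear Anal. 7 (1983), 1127–1140.

[CG] R. Carles and I. Gallagher, *Universal dynamics for the defocusing logarithmic Schrödinger equation*, Duke Math. J. 167 (2018), 1761–1801.

[CH] T. Cazenave and A. Haraux, *Équations d'évolution avec non linéarité logarithmique*, Ann. Fac. Sci. Toulouse Math. (5) 2 (1980), 21–51.

[CHO] R. Carles, M. Hayashi and T. Ozawa, *Low regularity solutions to the logarithmic Schrödinger equation*, Pure Appl. Anal. 6 (2024), 859–871.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.

[GLN] P. Guerrero, J. L. López and J. Nieto, *Global $H^1$ solvability of the 3D logarithmic Schrödinger equation*, Nonlinear Anal. Real World Appl. 11 (2010), 79–87.

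[H1] M. Hayashi, *A note on the nonlinear Schrödinger equation in a general domain*, Nonlinear Anal. 173 (2018), 99–122.

[H2] M. Hayashi, *Uniqueness of solutions for the logarithmic Schrödinger equation*, arXiv:2503.20531.

[HO] M. Hayashi and T. Ozawa, *The Cauchy problem for the logarithmic Schrödinger equation revisited*, arXiv:2309.01695.

[K] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987), 113–129.

[KL] T. Kato and C. Y. Lai, *Nonlinear evolution equations and the Euler flow*, J. Funct. Anal. 56 (1984), 15–28.

[T] T. Tao, *Global regularity of wave maps I. Small critical Sobolev norm in high dimension*, Int. Math. Res. Not. 2001, no. 6, 299–328.
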